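\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\osc}{osc}

\title[Electroconvection in a magnetic field of any strength]{Partial and Eventual Regularity for Electroconvection in a Magnetic Field of Any Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

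\begin{abstract}
We study Darcy electroconvection in a transversal magnetic field when the initial charge density is merely bounded. For every field strength and data of every size, there is a global weak solution that is smooth in space outside a closed space-time set of dimension less than $5/2$. The singular set has dimension at most one at almost every time, and it is empty after a time logarithmic in the amplitude. For strong fields it is confined to an initial layer whose duration is superexponentially small in the field strength.
\end{abstract}

\maketitle

\section{Introduction}

Charges carried by a thin layer of fluid create an electric field in the surrounding space, and this field sets the layer in motion. In a porous medium the velocity responds instantly to the force, so the charge density is an active scalar. A magnetic field across the layer adds friction, a Hall drift, and a rotation whose frequency is proportional to the local charge. This paper is about the regularity of the resulting flow when no restriction is placed on the field or on the size and smoothness of the bounded initial charge.

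The natural point of comparison is the dissipative surface quasigeostrophic equation (SQG). With critical dissipation its solutions are smooth for all time \cite{KNV,CV,CoV,CTV}. With supercritical dissipation, appropriate weak solutions are known to become smooth eventually \cite{Sil,Dab,Kis} and, in a range of exponents, to have a small singular set \cite{CH,CH2}, in the spirit of \cite{CKN}. For a general supercritical divergence-free drift, continuity can be lost \cite{SVZ}.

The model we consider was derived by Abdo, Constantin, Ignatova and Lin \cite{ACIL}. On $\TT^2=(\RR/2\pi\mathbb Z)^2$, with $\Lambda=\sqrt{-\Delta}$, $R=\na\Lambda^{-1}$ and field strength $B\ge0$, it reads
\[
\pa_{t_{lab}}q+u\cdot\na q+\Lambda q=B\na\cdot u^\perp,\qquad
(1+B^2)u+Bqu^\perp+\na\Pi=BR^\perp q-qRq,\qquad \na\cdot u=0 .
\]
We use the magnetic friction time $t=t_{lab}/(1+B^2)$ and we write
\[
b=\frac{B}{1+B^2},\qquad \kappa=\frac1{1+B^2}.
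\]
As shown in \cite{ACIL}, the system is then
\begin{gather}
\pa_tq+v\cdot\na q+\Lambda q=0,\qquad v=BR^\perp q+u[q],\label{eq}\\
u+b\,\PP(qu^\perp)=bR^\perp q-\kappa\,\PP(qRq).\label{state}
\end{gather}
Here $\PP$ projects on divergence-free fields of mean zero, and $u[q]$ is the unique solution of \eqref{state} in $L^2$.

Global weak solutions with $L^\infty$ data are constructed in \cite{ACIL}. The regularity theorem of that paper gives a global smooth solution, decaying in $H^3$ like $e^{-t/4}$, under the two conditions
\begin{equation}\label{old}
B\|q_0\|_{L^\infty}\le c,\qquad \|q_0\|_{H^3}\le C(1+B^2).
\end{equation}
For $B=0$, small Besov data were treated in \cite{AI}, and global regularity for all $C^1$ data was recently proved in \cite{ACILN}. The magnetic problem with a Navier--Stokes fluid is studied in \cite{AGL}.

The case $B>0$ has an additional difficulty. When $B=0$ the velocity is explicit, and its averages at scale $r$ grow at most like a power of $\log(1/r)$. When $B>0$, \eqref{state} is an elliptic equation with the bounded coefficient $bq$. Local solutions of such an equation can grow like a power of $1/r$, however small $bq$ is (Remark \ref{power}). The maximum principle therefore provides only a supercritical bound on the drift.

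We call a weak solution \emph{admissible} if it is a limit of the approximations of \cite{ACIL}, which are recalled in Section \ref{S3}. Every $q_0\in L^\infty$ has one. A point of $\TT^2\times(0,\infty)$ is \emph{regular} if all spatial derivatives of $q$ and $u$ are bounded in some neighborhood of it. The remaining points form the relatively closed \emph{singular set} $\Sigma$, with time slices $\Sigma_t$. We write $\bar q$ for the conserved mean of $q$, $\osc$ for the essential supremum minus the essential infimum, and $\dim$ for Hausdorff dimension.

Our first result assumes neither of the conditions \eqref{old}.

\begin{thm}\label{A}
There are absolute constants $c_*,C>0$ with the following property. Let $B\ge0$, $M>0$, let $q_0\in L^\infty(\TT^2)$ satisfy $\osc q_0\le M$, and let $q$ be an admissible weak solution of \eqref{eq}. Then:
\begin{enumerate}
\item[(i)] $\Sigma_t=\emptyset$ for $t>T_*=C\log(2+M)$, and $\|q(t)-\bar q\|_{H^k}\le C_{k,B,M}\,e^{-t}$ for all $k$ and $t\ge T_*+1$;
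\item[(ii)] $\dim\Sigma<\frac52$, and $\dim\Sigma\le2+CbM$;
\item[(iii)] $\dim\Sigma_t\le1$ for almost every $t>0$;
\item[(iv)] if $bM\le c_*$, then $\Sigma_t$ has Lebesgue measure zero for every $t>0$.
\end{enumerate}
\end{thm}

The rate in (i) is attained by the solution $e^{-t}\cos x_1$. Our second result shows that in a strong field the singular set is confined to a very thin initial layer.

\begin{thm}\label{B}
There is an absolute constant $c_0>0$ such that, in the setting of Theorem \ref{A}, if
\begin{equation}\label{new}
M\le c_0\sqrt{\log(2+B)},\qquad\text{and we set}\qquad \ell=(2+B)^{-c_0(1+B)/M},
\end{equation}
then $\Sigma_t=\emptyset$ for all $t>\ell$. If in addition $\|\na q_0\|_{L^\infty}\le M/\ell$, then $\Sigma=\emptyset$ and the admissible weak solution is unique.
\end{thm}

In laboratory time, any fixed bounded datum is thus smoothed by time $B^{-cB/M}$ once $B$ is large. The last assertion covers the data \eqref{old} for all large $B$, and for all $B$ if the constants in \eqref{old} are small. It allows amplitudes of order $\sqrt{\log B}$ instead of $1/B$, and gradients of order $e^{B\sqrt{\log B}}$ instead of $B^2$. We do not claim the monotonicity of the $H^3$ norm obtained in \cite{ACIL} under \eqref{old}.

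One would like to know whether $\Sigma=\emptyset$ for every $B>0$ and all smooth data. We neither prove nor disprove this.

The proofs rest on two estimates. The first bounds the growth of the velocity across scales by the exponential of a Dini integral of $q$ at a single point. It is an instance of Campanato iteration for coefficients of Dini mean oscillation, as in \cite{DK,Ng}. The second says that where $q$ is touched by a paraboloid, the velocity is bounded by a \emph{sublinear} power of the dissipation, whatever the size of $bM$. This lets us run maximum principles locally in space-time. The method of moduli of continuity is due to \cite{KNV}. Time-dependent moduli come from \cite{Kis}, and our barrier is a localized form of the one in \cite{CZV}. Absorbing the small scales of the velocity in the dissipation goes back to \cite{CoV,CTV}. The fact that at a contact the dissipation controls $q$ itself, and not only its increment, is also central in \cite{ACILN}.

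Section \ref{S2} contains the bounds for the equation of state, and Section \ref{S3} the estimates at points of contact. Theorem \ref{B} and Theorem \ref{A}(i) are proved in Section \ref{S4}. Section \ref{S5} gives criteria for a point to be regular, and Section \ref{S6} completes the proof of Theorem \ref{A}. Two auxiliary propositions are proved in the appendices.

\section{Local Bounds for the Equation of State}\label{S2}

Functions on $\TT^2$ are regarded as periodic functions on $\RR^2$. We denote closed discs by $D_r(x)$, or by $D_r$ when the center is understood, and we set $\av{f}{k,D}=(\fint_D|f|^k)^{1/k}$. In this section $q$ is a fixed function with $\osc q\le M$, and $m$ is a constant between its infimum and supremum.

Define the vector field $w=w[q]=u[q]-bR^\perp q$. Since $\kappa-b^2=\kappa^2$ and $\PP w^\perp=\PP Rq=0$, equation \eqref{state} becomes
\begin{equation}\label{weq}
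w+\PP\big((q-m)(bw^\perp+\kappa^2Rq)\big)=0 .
\end{equation}
Testing with $w$ gives
\begin{equation}\label{wL2}
\|w\|_{L^2}\le\kappa^2M\|q-\bar q\|_{L^2}\le C\kappa^2M^2 .
\end{equation}
Let $\mathbf c$ be a constant vector and write $w-\mathbf c=\na^\perp\psi$. The curl of \eqref{weq} is
\begin{equation}\label{ell}
\na\cdot\big(\na\psi+b(q-m)\na^\perp\psi\big)=\na\cdot F^\perp,\qquad F=(q-m)(b\mathbf c^\perp+\kappa^2Rq).
\end{equation}
The coefficient matrix is the identity plus an antisymmetric matrix of norm at most $bM$. By Meyers' theorem \cite{Mey}, there are $p\in(2,4]$ and $C$, depending only on an upper bound for $bM$, such that
\begin{equation}\label{mey}
\av{\na\psi}{p,D_{r/2}}\le C\big(\av{\na\psi}{2,D_r}+\av{F}{p,D_r}\big).
\end{equation}
If $bM\le c_*$, where $c_*$ is a small absolute constant, then \eqref{ell} is a small perturbation of the Poisson equation and \eqref{mey} holds with $p=4$. We always take $p=4$ in that case.

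We also have
\begin{equation}\label{wLP}
\|w\|_{L^P}\le C_{P,B,M}\qquad\text{for $P=p$, and for every $P\in(2,\infty)$ with $PbM\le c$},
\end{equation}
where $c$ is absolute. The first case follows from \eqref{wL2} and \eqref{mey}. In the second, $\|\PP\|_{L^P\to L^P}\le CP$, so \eqref{weq} is solved by a Neumann series in $L^P$.

Put $n=\max\{8,2p/(p-2)\}$ and define
\begin{gather*}
a(x,r)=\min_m\av{q-m}{n,D_r(x)},\qquad S(x;\rho,r)=M+\int_\rho^ra(x,s)\,\frac{ds}s,\\
X(x,r)=\av{Rq}{2,D_r(x)},\qquad W(x,r)=\av{w}{2,D_r(x)} .
\end{gather*}

\begin{prop}\label{dini}
Fix $x$, let $0<\rho\le r$, and let $S=S(x;\rho,r)$. Then
\begin{align}
X(\rho)\le\av{Rq}{8,D_\rho}&\le C\big(X(r)+S\big),\label{d1}\\
W(\rho)&\le Ce^{CbS}\big(W(r)+\kappa^2S(X(r)+S)\big),\label{d2}\\
W(\rho)&\le C(r/\rho)^{2/p}\big(W(r)+\kappa^2M(X(r)+M)\big).\label{d3}
\end{align}
The constants depend only on $bM$, and they are absolute if $bM\le c_*$.
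\end{prop}

The proof is in Appendix \ref{AA}.

\begin{rem}\label{power}
Power growth does occur in \eqref{ell} whenever $bM>0$. In polar coordinates take $q=\frac M2\sin2\vartheta$, $F=0$ and $\psi=r^\lambda f(\vartheta)$. The equation becomes $-f''-bM\lambda\cos(2\vartheta)f=\lambda^2f$. On functions with $f(\vartheta+\pi)=-f(\vartheta)$, the lowest eigenvalue of the left side equals $1$ at $\lambda=0$. Testing with $\cos\vartheta$ shows that it is at most $1-bM/2$ at $\lambda=1$. Hence it equals $\lambda^2$ for some $\lambda\in(0,1)$, and then $|\na\psi|\sim r^{\lambda-1}$.
\end{rem}

\section{Approximate Solutions and Points of Contact}\label{S3}

Let $J=J_\eps$ be a standard mollifier, with nonnegative radial kernel supported in $D_\eps(0)$, and let $\nu=(1+B^2)\eps\ge\eps$. In our time variable, the approximation of \cite[Section 3]{ACIL} is
\begin{equation}\label{app}
\pa_tq^\eps+v^\eps\cdot\na q^\eps+\Lambda q^\eps=\nu\Delta q^\eps,\qquad q^\eps(0)=Jq_0,
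\end{equation}
where
\[
v^\eps=v_L+v_N,\qquad v_L=(B+bJ)R^\perp Jq^\eps,\qquad v_N=Jw[Jq^\eps].
\]
We use two facts proved there. First, \eqref{app} has a unique global smooth solution. Second, every sequence $\eps\to0$ has a subsequence along which $q^\eps$ converges in $L^2(0,T;L^2)$, for all $T$, to a weak solution $q\in C_{w^*}([0,T];L^\infty)\cap L^2(0,T;H^{1/2})$ of \eqref{eq}. These limits are the admissible weak solutions. From now on $\eps$ runs through such a subsequence.

We have $\Lambda f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\RR^2}(f(x)-f(x+z))|z|^{-3}dz$. The periodized kernel is bounded below, so $\Lambda f\ge c(\max f-\bar f)$ at a maximum, and similarly at a minimum. Therefore
\begin{equation}\label{mp}
\osc q^\eps(t)\le e^{-c(t-s)}\osc q^\eps(s)\le Me^{-ct}\qquad(0\le s\le t),
\end{equation}
with $c$ absolute. The energy balance gives
\begin{equation}\label{en}
\|q^\eps(t)\|_{L^2}^2+2\int_0^t\|\Lambda^{1/2}q^\eps\|_{L^2}^2\,ds\le\|q_0\|_{L^2}^2,\qquad
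\|q^\eps(t)-\bar q\|_{L^2}\le CMe^{-t}.
\end{equation}
Both inequalities in \eqref{en} are inherited by $q$.

It suffices to prove H\"older continuity, because of the following local version of the argument of \cite{CW}. Its proof is in Appendix \ref{AB}.

\begin{prop}\label{boot}
Let $q$ be an admissible weak solution and $\alpha\in(0,1)$. If $q\in L^\infty_tC^\alpha_x$ in a space-time cylinder, then every interior point of the cylinder is regular. The bounds on a strictly smaller cylinder depend only on $B$, $M$, $\alpha$, the H\"older norm, the order of the derivative, and the sizes and relative position of the cylinders.
\end{prop}

In the rest of this section we write $q,v$ for $q^\eps,v^\eps$ and work at a fixed time. From now on $X$ and $W$ denote the averages of $RJq^\eps$ and $w[Jq^\eps]$, while $a$ and $S$ are computed from $q^\eps$. Proposition \ref{dini} remains true with this convention. Indeed, the mean oscillation of $Jq^\eps$ on $D_s$ is at most $Ca(2s)$ if $s\ge\eps$ and at most $CMs/\eps$ if $s\le\eps$, so the Dini integral of $Jq^\eps$ is at most $CS$. We set
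\[
\cV(x,r)=1+X(x,r)+W(x,r).
\]
Proposition \ref{dini} and \eqref{wL2} give, with $C=C(B,M)$,
\begin{equation}\label{V}
\cV(x,\rho)\le Ce^{CS(x;\rho,r)}\,\cV(x,r),\qquad \cV(x,r)\le C/r\qquad(0<\rho\le r\le1).
\end{equation}

We say that $q$ is \emph{touched from above} at $x$, at scale $\rho$ and with opening $\Gamma$, if $\rho|\na q(x)|\le\Gamma$ and
\[
g_x(z):=q(x)+z\cdot\na q(x)+\Gamma\frac{|z|^2}{\rho^2}-q(x+z)\ge0\qquad\text{for }|z|\le\rho .
\]
We say that $q$ is touched from below if $-q$ is touched from above, and then we define $g_x$ using $-q$. In both cases we put
\[
G_x=\rho\int_{|z|\le\rho}\frac{g_x(z)}{|z|^3}\,dz .
\]
Since $|q(x+z)-q(x)|\le g_x(z)+2\Gamma|z|/\rho$, we have for $s\le\rho$
\begin{equation}\label{near}
\fint_{D_s(x)}|q-q(x)|\le2(G_x+\Gamma)\frac s\rho,\qquad
\int_{|z|\le\rho}\frac{|q(x+z)-q(x)|}{|z|^2}\,dz\le G_x+4\pi\Gamma .
\end{equation}

\begin{lem}\label{vel}
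Suppose that $q$ is touched from above or below at $x$, at scale $\rho\ge\eps$ and with opening $\Gamma$. Let $A=1+(G_x+\Gamma)/M$. Then
\begin{align}
|v_N(x)|&\le CA^{2/p}\big(W(x,\rho)+\kappa^2M(X(x,\rho)+M)\big),\label{vN}\\
|v(x)|&\le C_{B,M}\,A^{2/p}\,\cV(x,\rho),\label{vall}
\end{align}
where $C$ is as in Proposition \ref{dini}.
\end{lem}

\begin{proof}
Let $s_*=\rho/A$. Interpolating \eqref{near} with $\osc q\le M$ gives $a(s)\le2M(s/s_*)^{1/n}$ for $s\le s_*$. Hence
\[
S(x;0,s_*)\le CM,\qquad S(x;0,\rho)\le CM(1+\log A).
\]
By \eqref{d1}, $X(s)\le C(X(\rho)+MA^{2/p})$ for all $s\le\rho$. We apply \eqref{d3} between the scales $\rho$ and $s_*$, and \eqref{d2} below $s_*$. This bounds $W(s)$ by the right side of \eqref{vN} for all $s\le\rho$. Finally, $|v_N(x)|\le CW(\eps)$ and $|v_L(x)|\le CB\sup_{s\le\eps}X(s)$.
\end{proof}

\begin{lem}\label{two}
Suppose that $q$ is touched from above at $x$ and from below at $y$, at scale $\rho\ge\nu$ and with opening $\Gamma$. Set $G=G_x+G_y$ and
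\[
\cA=\rho\,\big|(v\cdot\na q)(x)-(v\cdot\na q)(y)\big|,\qquad
\cT=\frac\rho{2\pi}\int_{|z|>\rho}\frac{q(x+z)-q(y+z)-q(x)+q(y)}{|z|^3}\,dz .
\]
Then
\begin{equation}\label{main}
\rho\,\pa_t\big(q(x)-q(y)\big)+\frac G{2\pi}\le10\Gamma+\cT+\cA .
\end{equation}
If $|x-y|\le\rho$, then also
\begin{equation}\label{low}
G\ge q(x)-q(y)-2\Gamma .
\end{equation}
\end{lem}

\begin{proof}
The definitions give $\rho(\Lambda q(x)-\Lambda q(y))=G/(2\pi)-2\Gamma-\cT$ and $\Delta q(x)-\Delta q(y)\le8\Gamma/\rho^2$. Inserting these in \eqref{app} proves \eqref{main}. If $|x-y|\le\rho$, the set $D_\rho(x)\cap D_\rho(y)$ has area at least $\rho^2$. At each of its points $\xi$ we have $g_x(\xi-x)+g_y(\xi-y)\ge q(x)-q(y)-2\Gamma$. This proves \eqref{low}.
\end{proof}

Our main barrier depends on a nonempty closed convex set $\cK\subset\RR^2\times\RR$ and on $\eta,\ell,\alpha>0$:
\begin{equation}\label{Phi}
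\Phi(x,y,t)=\eta\Big(\frac{N}{\ell}\Big)^\alpha,\qquad
N^2=|x-y|^2+\operatorname{dist}\big((x,t),\cK\big)^2+\nu^2 .
\end{equation}

\begin{lem}\label{bar}
There is an absolute $\alpha_0\in(0,\frac18]$ such that the following holds. Let $\alpha\le\alpha_0$, $\eta\le M$, $r\in(0,\infty]$ and $M\ell\le\alpha_0\eta r$. Suppose that
\[
q(x',t')-q(y',t')\le\Phi(x',y',t')
\]
for $x'\in D_r(x)$, $y'\in D_r(y)$ and all $t'\le t$ close to $t$, with equality at $(x,y,t)$. Suppose also that $\rho:=N(x,y,t)\le\ell$, and write $\Phi$ for $\Phi(x,y,t)$. Then Lemma \ref{two} applies with $\Gamma=2\alpha\Phi$, and
\begin{equation}\label{contact}
\Phi\le2G,\qquad G\le10\,\cA .
\end{equation}
\end{lem}

\begin{proof}
The function $Z=\operatorname{dist}(\cdot,\cK)^2$ is $C^1$. It satisfies $|\na_{x,t}Z|=2\sqrt Z$ and $Z(x+z,t)\le Z+z\cdot\na_xZ+|z|^2$. By concavity of $s\mapsto s^{\alpha/2}$,
\[
\Phi(x+z,y,t)\le\Phi+z\cdot\na_x\Phi+\alpha\Phi\frac{|z|^2}{\rho^2},\qquad
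\rho|\na_x\Phi|\le2\alpha\Phi,\qquad\rho|\pa_t\Phi|\le\alpha\Phi,
\]
and the same holds in the variable $y$. This gives the two touching conditions and $\rho\,\pa_t(q(x)-q(y))\ge-\alpha\Phi$. By \eqref{low}, $G\ge(1-4\alpha)\Phi\ge\Phi/2$.

Next, $q(x+z)-q(y+z)$ is at most $\Phi\,(1+|z|/\rho)^\alpha$ for $|z|\le r$, and at most $M$ everywhere. Since $\Phi\ge\eta\rho/\ell$, we obtain
\[
\cT\le C\alpha\Phi+M\rho/r\le C\alpha_0\Phi .
\]
Now \eqref{main} gives $G/(2\pi)\le C\alpha_0G+\cA$, and we take $\alpha_0$ small.
\end{proof}

\section{Regularity after a Waiting Time}\label{S4}

\begin{prop}\label{glob}
There are absolute constants $c_0,c_1>0$ with the following property. Let $M,\ell$ be as in \eqref{new} and let $\alpha=c_1/(1+BM)$. If $\osc q^\eps(t_1)\le M$, then
\begin{equation}\label{hol}
|q^\eps(x,t)-q^\eps(y,t)|\le M\ell^{-\alpha}\big(|x-y|^2+\nu^2\big)^{\alpha/2}
\end{equation}
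for all $x,y$ and $t\ge t_1+\ell$. If also $\|\na q^\eps(t_1)\|_{L^\infty}\le M/\ell$, then \eqref{hol} holds for $t\ge t_1$.
\end{prop}

\begin{proof}
We choose $c_1\le\alpha_0$ first and $c_0$ afterwards. Let $\beta=\log(2+B)$. Since $b(1+B)\le2$, we have $bM\le2c_0\le c_*$. So all constants $C$ below are absolute, and independent of $c_0$ and $c_1$.

We use \eqref{Phi} with $\eta=M$. We take $\cK=\{t\ge t_1+\ell\}$ in the first case and $\cK=\RR^2\times\RR$ in the second. We claim that $q(x,t)-q(y,t)<\Phi$ for $t\ge t_1$, where $q=q^\eps$. This holds at $t=t_1$, and by \eqref{mp} it holds wherever $N>\ell$. If it fails, periodicity gives a first contact $(x,y,t)$, at which $\rho=N\le\ell$. Lemma \ref{bar} applies with $r=\infty$. Moreover $\na q(x)=\na q(y)$, so
\begin{equation}\label{A1}
\cA\le2\alpha\Phi\,|v(x)-v(y)| .
\end{equation}

\emph{Step 1. The nonlinear part of the velocity.} At time $t$, for any center $\xi$ and any $s\ge\rho$, we have $a(\xi,s)\le M\min\{1,(3s/\ell)^\alpha\}$. By \eqref{new},
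\[
S:=S(\xi;\rho,1)\le M\log\frac1\ell+\frac{3M}\alpha\le\delta(1+B)\beta,\qquad\delta=\frac{7c_0}{c_1}.
\]
At scale one, $X(\xi,1)\le CM$ and $W(\xi,1)\le C\kappa^2M^2$. Therefore \eqref{d1} and \eqref{d2} give
\[
W(\xi,\rho)+\kappa^2M\big(X(\xi,\rho)+M\big)\le C\kappa^2S^2e^{CbS}\le C\delta^2\,\frac{\beta^2(2+B)^{C\delta}}{(1+B)^2}\le1
\]
for every $B\ge0$, provided that $c_0/c_1$ is small. As $\Gamma\le M$, \eqref{vN} yields $|v_N(x)|+|v_N(y)|\le C(1+G/M)$.

\emph{Step 2. The linear part of the velocity.} We have $v_L=K*q$, where $K$ is odd and $|K(z)|+|z||\na K(z)|\le CB|z|^{-2}$ uniformly in $\eps$. Split $K=K_{in}+K_{out}$ using a smooth radial cutoff that equals one on $D_{\rho/2}(0)$ and is supported in $D_\rho(0)$. By oddness and \eqref{near},
\[
|K_{in}*q(x)|+|K_{in}*q(y)|\le CB(G+\Gamma).
\]
At every point $\xi$,
\[
|\na K_{out}*q(\xi)|\le CB\int_{|z|\ge\rho/2}\frac{|q(\xi+z)-q(\xi)|}{|z|^3}\,dz
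\le CB\Phi\int_{|z|\ge\rho/2}\frac{(3|z|/\rho)^\alpha}{|z|^3}\,dz\le\frac{CB\Phi}\rho .
\]
Since $|x-y|\le\rho$ and $\Phi\le2G$, we get $|v_L(x)-v_L(y)|\le CBG$.

\emph{Step 3. Conclusion.} We combine these bounds with \eqref{contact}, \eqref{A1} and $\Phi\le\min\{M,2G\}$:
\[
G\le C\alpha\Phi\,(BG+1+G/M)\le C\alpha(1+BM)G=Cc_1G .
\]
As $G>0$, this is impossible for small $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\eps\to0$ in Proposition \ref{glob} with $t_1=0$, and apply Proposition \ref{boot}. This proves both statements about $\Sigma$.

Suppose that $\|\na q_0\|_{L^\infty}\le M/\ell$. By Remark \ref{init}, $\na q\in L^1_{loc}([0,\infty);L^\infty)$, and $Rq$ and $w$ are bounded. Let $q'$ be another admissible solution with the same datum, with corresponding fields $v',w'$, and let $\theta=q'-q$. By \eqref{weq},
\[
w'-w+b\,\PP\big(q'(w'-w)^\perp\big)=-\PP\big(\theta(bw^\perp+\kappa^2Rq)+\kappa^2q'R\theta\big).
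\]
Testing with $w'-w$ gives $\|v'-v\|_{L^2}\le C\|\theta\|_{L^2}$. The solution $q$ satisfies the energy equality and may be used as a test function in the equation for $q'$. Together with \eqref{en} for $q'$, this gives
\[
\|\theta(t)\|_{L^2}^2\le-2\int_0^t\!\!\int_{\TT^2}\theta\,(v'-v)\cdot\na q\,dx\,ds\le C\int_0^t\|\na q\|_{L^\infty}\|\theta\|_{L^2}^2\,ds .
\]
Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
By \eqref{mp}, $\osc q^\eps(t_1)\le c_0\sqrt{\log2}$ at $t_1=C\log(2+M)$. Apply Proposition \ref{glob} with this number in place of $M$. It shows that $q$ is bounded in a H\"older space on $[T_*,\infty)$, where $T_*=t_1+1$. By Proposition \ref{boot}, $\Sigma_t=\emptyset$ for $t>T_*$, and $q$ and $v$ are bounded in every $H^k$ on $[T_*+1,\infty)$.

By \eqref{wL2} and \eqref{en}, $\|q-\bar q\|_{L^2}+\|v\|_{L^2}\le Ce^{-t}$. By interpolation, both functions are $O(e^{-3t/4})$ in every $H^k$. So the mean-zero function $v\cdot\na q$ is $O(e^{-3t/2})$ in every $H^k$, and Duhamel's formula gives the rate $e^{-t}$.
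\end{proof}

\section{Criteria for Local Regularity}\label{S5}

From now on $B$ and $M$ are arbitrary, and constants may depend on them. We fix $(x_0,t_0)$ with $t_0>0$ and write $D_r=D_r(x_0)$ and $I_\tau=[t_0-\tau,t_0+\tau]$. The scale $r$ is always so small that $2r<\min\{1,t_0\}$. We write $\cV^\eps(r,t)$ for $\cV(x_0,r)$ at time $t$. The phrase ``for small $\eps$'' allows the threshold to depend on $r$.

\begin{prop}\label{crit1}
There is $c_2=c_2(B,M)>0$ with the following property. Let $\eta>0$ and $V\ge1$ satisfy $\eta V\le c_2$. Suppose that for some $r$, and for small $\eps$,
\[
\osc_{D_r}q^\eps(t)\le\eta\quad\text{and}\quad\cV^\eps(r,t)\le V\qquad\text{for all }t\in I_{\eta r}.
\]
Then $(x_0,t_0)$ is regular.
\end{prop}

\begin{proof}
Let $c_3\le\alpha_0$ be a constant to be chosen, and let $c_2=\min\{c_3,M\}$. In \eqref{Phi} take
\[
\alpha=\frac{c_3}V\ge\eta,\qquad \ell=\frac{\alpha_0\eta r}{2(1+M)},
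\]
and let $\cK$ be the closed ball of radius $\ell$ centered at $(x_0,t_0)$. We claim that $q^\eps(x,t)-q^\eps(y,t)<\Phi$ for $x,y\in D_r$ and $t\in I_{\eta r}$. This holds wherever $N>\ell$, and in particular at $t=t_0-\eta r$. At a first contact we would have $\rho=N\le\ell$ and $x,y\in D_{3\ell}\subset D_{r/2}$. Lemma \ref{bar} then applies with $r/2$ in place of $r$.

Let $\xi\in\{x,y\}$ and $\rho\le s\le r/2$. For $x',y'\in D_s(\xi)$ we have $N(x',y',t)\le5s$. So $a(\xi,s)\le\eta\min\{1,(5s/\ell)^\alpha\}$, and
\[
S(\xi;\rho,r/2)\le M+\eta\log\frac r\ell+\frac{2\eta}\alpha\le C,
\]
with $C$ independent of $c_3$. Since $\cV(\xi,r/2)\le2V$, \eqref{V} and \eqref{vall} give $|v^\eps(\xi)|\le CV(1+G/M)$. By \eqref{contact} and $\Phi\le\min\{M,2G\}$,
\[
G\le C\alpha V\Phi\,(1+G/M)\le Cc_3G .
\]
This is impossible for small $c_3$, which proves the claim. Letting $\eps\to0$, we find that $q\in L^\infty_tC^\alpha_x$ near $(x_0,t_0)$. Proposition \ref{boot} finishes the proof.
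\end{proof}

The second criterion involves no assumption on the velocity. Let
\[
\sigma^\eps(r,t)=\min_m\fint_{D_r}|q^\eps(x,t)-m|^2dx .
\]
For fixed $\mu\in(0,1]$ and $\gamma>0$, consider the condition
\begin{equation}\label{H}
\sigma^\eps(r,t)\le r^\gamma\quad\text{for all }t\in I_{\mu r},\text{ for small }\eps.\tag{H$_r$}
\end{equation}
Suppose that $r\le r_1$ are dyadic and that (H$_s$) holds for all dyadic $s\in[r,r_1]$. Because $a^n\le M^{n-2}\sigma^\eps$, we have $S(x_0;r,r_1)\le M+1$ on $I_{\mu r}$ if $r_1$ is small in terms of $\gamma,B,M$. Then \eqref{V} gives
\begin{equation}\label{V1}
\cV^\eps(r,t)\le V_1:=C_1/r_1\quad\text{for all }t\in I_{\mu r},\text{ for small }\eps.
\end{equation}
Here $C_1=C_1(B,M)\ge1$ does not depend on $\mu$, and we take it at least as large as the constant in \eqref{V}.

\begin{prop}\label{crit2}
If there are $\mu\in(0,1]$ and $\gamma>0$ such that \eqref{H} holds for all small dyadic $r$, then $(x_0,t_0)$ is regular.
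\end{prop}

\begin{proof}
By \eqref{V1} there is $V_1$, independent of $r$, such that $\cV^\eps(r,\cdot)\le V_1$ on $I_{\mu r}$ for small $\eps$. In this proof constants may also depend on $\mu$ and $V_1$. Let $\eta=\min\{\mu,c_2/(4V_1)\}$. Choose a smooth $\chi(x,t)\in[0,M]$ that vanishes on $D_{r/4}\times I_{\mu r/2}$ and equals $M$ outside $D_{r/2}\times I_{\mu r}$, with derivatives of order $k$ bounded by $C_kr^{-k}$. Writing $q=q^\eps$, we claim that if $r$ is small and then $\eps$ is small,
\[
q(x,t)-q(y,t)<\eta+\chi(x,t)+\chi(y,t)\qquad(x,y\in\RR^2,\ t\in I_{\mu r}).
\]
At a first contact we have $x,y\in D_{r/2}$ and $t>t_0-\mu r$. Lemma \ref{two} applies with $\rho=r/2$ and $\Gamma=C$. We have $\cT\le M$ and $\rho\,\pa_t(q(x)-q(y))\ge-C$. So \eqref{main} and \eqref{vall} give
\[
G\le C+C(1+G)^{2/p}.
\]
Since $p>2$, it follows that $G\le C$.

Let $m$ be the mean of $q(t)$ on $D_r$, and let $s=r^{1+\gamma/4}$. For $\xi\in\{x,y\}$, \eqref{near} and \eqref{H} give
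\[
|q(\xi)-m|\le\fint_{D_s(\xi)}|q-q(\xi)|+\fint_{D_s(\xi)}|q-m|\le C\frac sr+\frac rs\,r^{\gamma/2}\le Cr^{\gamma/4}.
\]
For small $r$ this contradicts $q(x)-q(y)\ge\eta$, and the claim follows. Thus $\osc_{D_{r/4}}q^\eps\le\eta$ and $\cV^\eps(r/4,\cdot)\le4V_1$ on $I_{\mu r/2}$. Proposition \ref{crit1} applies at the scale $r/4$.
\end{proof}

To verify \eqref{H} from time averages we use a local energy inequality.

\begin{lem}\label{le}
Let $P\ge2$, $0<\tau\le r$ and $\nu\le r/2$. Then
\[
\sup_{t\in I_\tau}\sigma^\eps(r,t)\le C\fint_{I_{2\tau}}\Big(\frac\tau r\,\av{v^\eps}{P,D_{3r/2}}\,\sigma^\eps(2r,t)^{1-1/P}+\sum_{j\ge1}2^{-j/2}\sigma^\eps(2^jr,t)\Big)dt .
\]
\end{lem}

\begin{proof}
We drop $\eps$. Let $\phi\ge0$ be a standard cutoff on $\RR^2$, equal to one on $D_r$ and supported in $D_{3r/2}$. Put $m(t)=\int\phi q/\int\phi$ and $e(t)=r^{-2}\int\phi\,(q-m)^2$, so that $C^{-1}\sigma(r)\le e\le C\sigma(2r)$. The derivative of $m$ does not contribute to $e'$, because $\int\phi\,(q-m)=0$. The pointwise inequality $2f\Lambda f\ge\Lambda(f^2)$ of \cite{CC} therefore gives
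\[
e'\le r^{-2}\int_{\RR^2}(q-m)^2\big(v\cdot\na\phi-\Lambda\phi+\nu\Delta\phi\big)dx .
\]
We have $|\Lambda\phi|+\nu|\Delta\phi|\le Cr^2(r+|x-x_0|)^{-3}$. Comparing the means on consecutive discs gives $\fint_{D_{2^jr}}(q-m)^2\le Cj\sum_{i=1}^j\sigma(2^ir)$. Using H\"older's inequality and $|q-m|\le M$ in the transport term, we obtain
\[
e'\le\frac Cr\Big(\av{v}{P,D_{3r/2}}\,\sigma(2r)^{1-1/P}+\sum_{j\ge1}2^{-j/2}\sigma(2^jr)\Big).
\]
Integrate from $t'$ to $t\in I_\tau$, and average over $t'\in[t_0-2\tau,t_0-\tau]$.
\end{proof}

\section{Size of the Singular Set}\label{S6}

Fix an exponent $P>2$ for which \eqref{wLP} holds. After passing to a further subsequence, the measures
\[
\Big(\int_{\RR^2}\frac{|q^\eps(x+z,t)-q^\eps(x,t)|^2}{|z|^3}\,dz\Big)dx\,dt\qquad\text{and}\qquad
\big(1+|RJq^\eps|^P+|w[Jq^\eps]|^P\big)dx\,dt
\]
converge weakly-$*$ to Radon measures $\mathfrak e$ and $\mathfrak v$. By \eqref{en}, $\mathfrak e$ is finite on $\TT^2\times[0,\infty)$. By \eqref{wLP}, $\mathfrak v(\TT^2\times I)\le C|I|$ for every interval $I$. Since $\sigma^\eps(r)=\frac12\fint_{D_r}\fint_{D_r}|q^\eps(x)-q^\eps(y)|^2$, we have for all $r>0$ and $0<\tau<t_0$
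\begin{equation}\label{sb}
\bar\sigma(r,\tau):=\limsup_{\eps\to0}\fint_{I_\tau}\sigma^\eps(r,t)\,dt\le\min\Big\{M^2,\ C\,\frac{\mathfrak e(D_r\times I_\tau)}{r\tau}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $2+1/P<d<3$. By the Vitali covering lemma, every $(x_0,t_0)$ outside an $\mathcal H^d$-null set satisfies
\[
(\mathfrak e+\mathfrak v)(D_r\times I_r)\le Kr^d\qquad\text{for small }r.
\]
Here and below $K$ denotes constants that depend on the point. At such a point, \eqref{sb} gives for $j\ge1$ and small $r$
\[
\bar\sigma(2^jr,2r)\le K\min\{1,2^{2j}r^{d-2}\}\le K2^{2j/5}r^{(d-2)/5}.
\]
Also $\limsup_\eps\fint_{I_{2r}}\av{v^\eps}{P,D_{3r/2}}^P\,dt\le Kr^{d-3}$. We apply Lemma \ref{le} with $\tau=r$, and H\"older's inequality in time:
\[
\limsup_{\eps\to0}\ \sup_{I_r}\sigma^\eps(r,\cdot)\le Kr^{\frac{d-3}P+(d-2)(1-\frac1P)}+Kr^{\frac{d-2}5}=Kr^{d-2-\frac1P}+Kr^{\frac{d-2}5}.
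\]
Both exponents are positive. So \eqref{H} holds for small $r$, with $\mu=1$ and a small $\gamma$, and the point is regular by Proposition \ref{crit2}. Hence $\dim\Sigma\le2+1/P$.

The choice $P=p$ gives $\dim\Sigma<5/2$. The second choice in \eqref{wLP} gives $\dim\Sigma\le2+bM/c$ when $bM<c/2$. When $bM\ge c/2$, this bound follows from the previous one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
Fix $0<\gamma<1/8$.

\emph{Step 1. The exceptional set.} For each dyadic $r\le1$, cover $\TT^2$ by discs $D_r(x_i)$ whose doubles have bounded overlap. Call such a disc bad at time $t$ if
\[
\mathfrak e\big(D_{2r}(x_i)\times[t-\tau,t+\tau]\big)>\tau r^{1+4\gamma}\qquad\text{for some }\tau>0 .
\]
Let $\mathcal N_r(t)$ be the number of bad discs. The weak type $(1,1)$ inequality for the maximal function of a measure on the line gives $\int\mathcal N_r\,dt\le Cr^{-1-4\gamma}$. So $\sum_rr^{1+5\gamma}\mathcal N_r(t_0)<\infty$ for almost every $t_0$. For such $t_0$, the points that lie in bad discs for infinitely many $r$ form an $\mathcal H^{1+5\gamma}$-null set. At any other point $x_0$, \eqref{sb} gives a constant $K$ such that
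\begin{equation}\label{mx}
\bar\sigma(r,\tau)\le Kr^{4\gamma}\qquad\text{for all dyadic }r\text{ and all }0<\tau<t_0 .
\end{equation}

\emph{Step 2. Condition \eqref{mx} implies regularity.} We choose the time windows so short that the velocity does not matter. Let $r_1$ be small and dyadic, let $V_1=C_1/r_1$ as in \eqref{V1}, and set $\mu=1/V_1$. We prove \eqref{H} for all dyadic $r\le r_1$ by induction.

Suppose that (H$_s$) holds for dyadic $s$ with $r<s\le r_1$. Then $\cV^\eps(2r,\cdot)\le V_1$ on $I_{2\mu r}$ for small $\eps$. This follows from \eqref{V} if $r=r_1$, and from \eqref{V1} otherwise. Hence $\mu\av{v^\eps}{2,D_{3r/2}}\le C$ on that interval. Lemma \ref{le}, with exponent $2$ and $\tau=\mu r$, and \eqref{mx} give
\[
\limsup_{\eps\to0}\ \sup_{I_{\mu r}}\sigma^\eps(r,\cdot)\le C_\gamma\big(K^{1/2}r^{2\gamma}+Kr^{4\gamma}\big).
\]
The constant does not depend on $r_1$ or $\mu$. So the right side is less than $r^\gamma$ if $r_1$ was chosen small enough, and the induction closes. By Proposition \ref{crit2}, $(x_0,t_0)$ is regular.

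Thus $\dim\Sigma_{t}\le1+5\gamma$ for almost every $t$. We let $\gamma\to0$ along a sequence.
\end{proof}

For the statement at every time we need a decay of oscillation that uses only a time average of the velocity.

\begin{lem}\label{dec}
Let $bM\le c_*$. For every $K\ge1$ there is $\gamma\in(0,\frac12)$ with the following property. Suppose that $\nu\le r/2$, $0<\eta\le M$, $\fint_{I_r}\cV^\eps(r,t)^2dt\le K$, and that for $t\in I_r$
\[
\osc_{D_r}q^\eps(t)\le\eta,\qquad\osc_{D_s}q^\eps(t)\le\eta\,(8s/r)^\gamma\quad(s\ge r).
\]
Then $\osc_{D_{r/8}}q^\eps(t)\le8^{-\gamma}\eta$ for $t\in I_{r/8}$.
\end{lem}

\begin{proof}
We drop $\eps$. Put $\delta=1-8^{-\gamma}$, which is comparable to $\gamma$. Choose a smooth $\chi(x,t)\in[0,3]$ that vanishes on $D_{r/8}\times I_{r/8}$ and equals $3$ outside $D_{r/4}\times I_{r/2}$, with derivatives of order $k$ bounded by $C_kr^{-k}$. Let
\[
\varphi(t)=\frac{C_2\delta^2}r\int_{t_0-r}^t\cV(r,t')^2dt',
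\]
with $C_2$ fixed below. The integrand is continuous in time. We claim that
\[
q(x,t)-q(y,t)<\eta\big(1-2\delta+\delta\chi(x,t)+\delta\chi(y,t)+\varphi(t)\big)\qquad(x,y\in D_r,\ t\in I_r).
\]
At a first contact we have $x,y\in D_{r/4}$ and $t\in I_{r/2}$. Lemma \ref{two} applies with $\rho=r/2\ge|x-y|$ and $\Gamma=C\delta\eta$. For small $\delta$, \eqref{low} gives $G\ge\eta/2$. For $|z|\ge\rho$ both $x+z$ and $y+z$ lie in $D_{2|z|}$, so
\[
\cT\le\frac{\rho\eta}{2\pi}\int_{|z|>\rho}\frac{(8|z|/\rho)^\gamma-1+2\delta}{|z|^3}\,dz\le C\delta\eta .
\]
Since $p=4$ and $1+(G+\Gamma)/M\le CG/\eta$, \eqref{vall} gives
\[
\cA\le C\delta\,\cV(r,t)(\eta G)^{1/2}\le\frac G{20}+\frac{C_2}2\delta^2\eta\,\cV(r,t)^2=\frac G{20}+\rho\eta\varphi'(t).
\]
This fixes $C_2$, independently of $\delta$ and $K$. On the other hand, $\rho\,\pa_t(q(x)-q(y))\ge\rho\eta\varphi'(t)-C\delta\eta$. So \eqref{main} gives $G\le C\delta\eta$, which is a contradiction for small $\delta$. The claim follows. Finally, $\varphi\le2C_2K\delta^2\le\delta$ for small $\delta$.
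\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iv)]
Fix $t_0>0$ and a small $r_0$. Let $r_k=8^{-k}r_0$ and
\[
f_k(x)=r_k^{-3}\,\mathfrak v\big(D_{r_k}(x)\times I_{r_k}\big).
\]
By Fubini's theorem, $\int_{\TT^2}f_k\le C$. By Fatou's lemma, $\liminf_kk^{-1}\sum_{j<k}f_j(x_0)<\infty$ for almost every $x_0$. For such a point there is $K'$ such that
\[
h_k:=\#\{0\le j<k:\ f_j(x_0)\le K'\}\ge k/2\qquad\text{for infinitely many }k .
\]
If $f_j(x_0)\le K'$, then $\fint_{I_{r_j}}\cV^\eps(r_j,t)^2dt\le K:=CK'+1$ for small $\eps$. Take $\gamma$ from Lemma \ref{dec}, and set $\eta_k=8^{-\gamma h_k}M$.

We claim that $\osc_{D_{r_k}}q^\eps\le\eta_k$ on $I_{r_k}$, for every $k$ and for small $\eps$. This is clear for $k=0$. Suppose that it holds up to $k$. If $h_{k+1}=h_k$, it holds for $k+1$. Otherwise $f_k(x_0)\le K'$. The inequalities $\eta_j\le\eta_k(r_j/r_k)^\gamma$ for $j\le k$ then show that Lemma \ref{dec} applies with $r=r_k$ and $\eta=\eta_k$. This proves the claim.

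Since $\eta_k\to0$, we have $S(x_0;r_k,r_0)\le M+(\log8)\sum_{j<k}\eta_j=o(k)$ on $I_{r_k}$. By \eqref{V}, $\cV^\eps(r_k,\cdot)\le V_k=e^{o(k)}$ there. Along the indices with $h_k\ge k/2$ we get $\eta_kV_k\to0$. By Proposition \ref{crit1}, $(x_0,t_0)$ is regular.
\end{proof}

\appendix

\section{Proof of Proposition \ref{dini}}\label{AA}

For fixed $\lambda\in(0,1)$ we have $a(s')\le C_\lambda a(s)$ when $\lambda s\le s'\le s$. Since also $a\le M$,
\begin{equation}\label{sum}
\sum_{k\ge0,\ \lambda^kr\ge\rho}a(\lambda^kr)\le C_\lambda S .
\end{equation}

\emph{Step 1. The Riesz transform.} Subtract from $q$ its mean on $D_{2s}$, and split the result into its parts inside and outside $D_{2s}$. We use the $L^8$ boundedness of $R$ for the first part, and the bound $C|z|^{-3}$ on the gradient of its kernel for the second. This gives
\[
\min_{\mathbf c}\av{Rq-\mathbf c}{8,D_s}\le C\sum_{j\ge1}2^{-j}\sum_{i=1}^ja(2^is)\le C\sum_{j\ge1}2^{-j}a(2^js).
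\]
The right side also bounds the difference between the means of $Rq$ on $D_s$ and $D_{s/2}$. By \eqref{sum}, its sum over $s=2^{-k}r\in[\rho,r]$ is at most $C\sum_j2^{-j}(S+jM)\le CS$. This proves \eqref{d1}. Taking $\rho=r$ shows that $\av{Rq}{8,D_r}\le C(X(r)+M)$. Then \eqref{mey} with $\mathbf c=0$ and H\"older's inequality give \eqref{d3} for $\rho\le r/2$. For $\rho>r/2$, \eqref{d3} is immediate.

\emph{Step 2. Decay of the excess.} Let $\rho\le s\le r$. Let $\mathbf c_s$ be the mean of $w$ on $D_s$, and set
\[
E(s)=\av{w-\mathbf c_s}{2,D_s},\qquad f=\kappa^2(X(r)+S).
\]
We use \eqref{ell} with $\mathbf c=\mathbf c_s$ and with the constant $m$ that attains $a(s)$. Since $n\ge8$ and $p\le4$, Step 1 gives $\av{F}{p,D_s}\le Ca(s)(b|\mathbf c_s|+f)$.

On $D_{s/2}$ write $\psi=h+\phi$, where $h$ is harmonic and $\phi\in H^1_0$. We test \eqref{ell} with $\phi$ and use $\frac1n+\frac1p\le\frac12$, \eqref{mey} and $ba(s)\le bM$:
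\[
\av{\na\phi}{2,D_{s/2}}\le Cba(s)\av{\na\psi}{p,D_{s/2}}+C\av{F}{p,D_s}\le Ca(s)\big(bE(s)+b|\mathbf c_s|+f\big).
\]
Moreover $\av{\na h}{2,D_{s/2}}\le2E(s)$. So the oscillation of $\na h$ on $D_{\lambda s}$ is at most $C\lambda E(s)$ when $\lambda\le\frac14$. For a small absolute $\lambda$ we obtain
\[
E(\lambda s)\le\tfrac12E(s)+Ca(s)\big(bE(s)+b|\mathbf c_s|+f\big),\qquad
|\mathbf c_{\lambda s}|\le|\mathbf c_s|+\lambda^{-1}E(s).
\]

\emph{Step 3. Iteration.} The quantity $Y(s)=|\mathbf c_s|+2\lambda^{-1}E(s)$ is comparable to $W(s)$. By Step 2,
\[
Y(\lambda s)\le\big(1+Cba(s)\big)Y(s)+Ca(s)f .
\]
Iterating from $s=r$ and using \eqref{sum}, we get $Y(\lambda^kr)\le e^{CbS}(Y(r)+CSf)$ whenever $\lambda^kr\ge\rho$. The largest such $k$ gives \eqref{d2}.\qed

\section{Proof of Proposition \ref{boot}}\label{AB}

Suppose that $q\in L^\infty_tC^s_x$ locally in the cylinder, where $s>0$ is not an integer. Put $s'=\min\{s,\frac12\}$. It suffices to show that $v$ has the same local regularity, and that $s$ can be replaced by any noninteger exponent up to $s+s'$.

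The kernel of $R$ is smooth away from the origin and $R$ is bounded on $C^s$, so $Rq\in L^\infty_tC^s_x$ locally. Interior Schauder estimates for \eqref{ell}, together with \eqref{wL2}, give the same for $w$, and hence for $u$ and $v$.

Let $\chi$ be a smooth cutoff with small support inside the cylinder. By cutting off a local stream function of $v$, we obtain a divergence-free $\tilde v\in L^\infty_tC^s(\TT^2)$ that equals $v$ near the support of $\chi$. The function $\theta=\chi q$ solves
\[
\pa_t\theta+\na\cdot(\tilde v\theta)+\Lambda\theta=f,\qquad f=(\pa_t\chi+v\cdot\na\chi)q+[\Lambda,\chi]q .
\]
The commutator has order zero, and it is smoothing on functions supported away from the support of $\chi$. Hence $f\in L^\infty_tC^s(\TT^2)$.

Let $\Delta_j$ be the Littlewood--Paley projections. Write $\theta_j=\Delta_j\theta$ and $\tilde v_{<j}=\sum_{k<j-1}\Delta_k\tilde v$. Then
\[
\pa_t\theta_j+\tilde v_{<j}\cdot\na\theta_j+\Lambda\theta_j=\Delta_jf+\mathcal R_j,\qquad
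\mathcal R_j=\tilde v_{<j}\cdot\na\theta_j-\Delta_j\na\cdot(\tilde v\theta).
\]
We estimate $\mathcal R_j$ by Bony's decomposition. The low-high commutator terms are bounded by $C2^{j(1-s')}\|\tilde v\|_{C^{s'}}2^{-js}\|\theta\|_{C^s}$. Since $\na\cdot\tilde v=0$, the high-low terms obey the same bound with $\tilde v$ and $\theta$ exchanged. The high-high terms are bounded by $C2^j\sum_{k\ge j-4}2^{-2ks}$. Therefore
\[
\|\Delta_jf+\mathcal R_j\|_{L^\infty}\le C2^{j(1-s-s')}.
\]

We next use the frequency localized maximum principle of \cite{WZ}, which has a short proof here. Take a nonzero Schwartz function $\zeta$ with $0\le\zeta(z)\le|z|^{-3}$ and with Fourier transform supported close to the origin. For $j\ge0$ we have $\int\zeta(2^jz)\theta_j(x+z)\,dz=0$. At a maximum point $x$ of $\theta_j$, it follows that
\[
\Lambda\theta_j(x)\ge\frac1{2\pi}\int\big(\theta_j(x)-\theta_j(x+z)\big)2^{3j}\zeta(2^jz)\,dz=c2^j\theta_j(x).
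\]
The same applies to $-\theta_j$. Since $\theta_j$ is a trigonometric polynomial that is Lipschitz in time, we conclude that
\begin{equation}\label{LP}
\|\theta_j(t)\|_{L^\infty}\le e^{-c2^j(t-t_1)}\|\theta_j(t_1)\|_{L^\infty}+C2^{-j(s+s')}.
\end{equation}
Choosing $t_1$ before the support of $\chi$ removes the first term and gives the required gain.\qed

\begin{rem}\label{init}
If $q\in L^\infty(0,\infty;C^\alpha(\TT^2))$ and $q_0$ is Lipschitz, we may take $\chi=1$ and $t_1=0$. Iterating \eqref{LP} shows that $q$, $Rq$ and $w$ are bounded in $C^{3/4}$. One more application gives $\|\Delta_jq(t)\|_{L^\infty}\le C2^{-j}e^{-c2^jt}+C2^{-5j/4}$. Hence $\|\na q(t)\|_{L^\infty}\le C\log(2+1/t)$.
\end{rem}

\end{document}
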